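# On the stability of generalized quasirandom graphs: sharp exponents in the Lovász–Sós theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Lovász and Sós, a stochastic block model with $q$ blocks is determined among all graphons by finitely many subgraph densities. We give a sharp quantitative version. If the densities of all graphs on at most $40q^2$ vertices are within $\Delta$ of those of the model, then the cut distance to the model is $O(\Delta^\alpha)$. Here $\alpha=1/4$ if some connection probability lies strictly between zero and one. Otherwise $\alpha=1/2$ or $\alpha=1$, according to whether or not the model has a non-trivial symmetry. No finite family of graphs gives a better exponent. We also prove a bound that is uniform over all $q$-block models, with exponent of order $1/(q^3\log q)$, and show that a uniform exponent is at most of order $1/q^2$.

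## 1 Introduction

Subgraph densities play the role of moments for large networks. They underlie the theory of quasirandom graphs and graph limits (Chung et al., 1989; Lovász, 2012), as well as moment estimators for network models (Bickel et al., 2011). Their use rests on knowing how much of a network is revealed by finitely many of them.

To state the problem formally, recall that a *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Every finite graph defines a graphon through its adjacency matrix. For a simple graph $F$, let
$$
t(F,W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\,dx,\qquad \Delta_m(W,U)=\max_{|V(F)|\le m}|t(F,W)-t(F,U)|.
$$
The cut norm of a kernel is $\|R\|_\square=\sup_{S,T}|\int_{S\times T}R|$. The cut distance $\delta_\square(W,U)$ is the infimum of $\|W-U'\|_\square$ over measure-preserving rearrangements $U'$ of $U$. A graphon that is constant on the products of a partition into $q$ sets is a *$q$-block model*, and graphs close to it are called *generalized quasirandom*.

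Chung et al. (1989) showed that a constant graphon is determined by the densities of the edge and the four-cycle, and their argument gives $\delta_\square=O(\Delta_4^{1/4})$. Lovász and Sós (2008) proved that, for any $q$-block model $U$, the equality $\Delta_m(W,U)=0$ implies $\delta_\square(W,U)=0$ when $m=(10q)^q+q$. Lovász (2012) reduced $m$ to a polynomial in $q$, and Grzesik et al. (2024) to $4q^2-q$ for $q\ge2$. Spencer (2010) treated models with distinct degrees.

These results concern exact equality of densities. The quantitative question, which to our knowledge goes back to the problems closing the paper of Lovász and Sós, asks how far $W$ can be from $U$ when $\Delta_m(W,U)$ is small but positive. Compactness gives a modulus of continuity, but no rate. The inverse counting lemma of Borgs et al. (2008) gives the bound $O((\log m)^{-1/2})$ when $\Delta_m\le 3^{-m^2}$, which does not tend to zero for fixed $m$. Linear stability estimates are known for certain extremal problems solved by blow-ups (Pikhurko et al., 2019). We are not aware of any rate for general block models.

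We determine the optimal exponent for every block model, with no restriction on the competing graphon. It takes only the values $1/4$, $1/2$ and $1$, whatever the number of blocks. The situation changes when the bound has to be uniform in the model. For univariate mixtures, the reciprocal of the uniform exponent grows linearly with the number of components (Heinrich and Kahn, 2018; Wu and Yang, 2020). For block models we show that it grows polynomially, and at least quadratically.

## 2 Main results

We write $[q]=\{1,\dots,q\}$ and $|A|$ for Lebesgue measure. Kernels are identified with their integral operators. The quantity $\|R\|_{C_4}=t(C_4,R)^{1/4}$ is the Schatten 4-norm of $R$, so that
$$
\|R\|_\square\le\|R\|_{\rm op}\le\|R\|_{C_4}\le\|R\|_{L^2}.\tag{1}
$$
We describe a block model as follows.

**(B)** There is a partition $A_1,\dots,A_q$ of $[0,1]$ with $\pi_a=|A_a|>0$ such that $U=B_{ab}$ on $A_a\times A_b$. The rows of the matrix $B$ are distinct.

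Distinct rows can always be arranged by merging blocks. Let ${\rm Aut}(U)$ be the group of permutations of $[q]$ that preserve both $\pi$ and $B$. Exactly one of the following holds.

**(B1)** Some entry of $B$ lies in $(0,1)$.

**(B2)** All entries of $B$ lie in $\{0,1\}$, and ${\rm Aut}(U)$ is non-trivial.

**(B3)** All entries of $B$ lie in $\{0,1\}$, and ${\rm Aut}(U)$ is trivial.

**Theorem 2.1.** *Assume (B). Let $\alpha=1/4$ under (B1), $\alpha=1/2$ under (B2) and $\alpha=1$ under (B3).*

1. *There is $C=C(U)$ such that every graphon $W$ satisfies*
$$\delta_\square(W,U)\le C\,\Delta_{40q^2}(W,U)^{\alpha}.$$
2. *For no $m$, $C$ and $\alpha'>\alpha$ does $\delta_\square(W,U)\le C\Delta_m(W,U)^{\alpha'}$ hold for all $W$.*

Part 1 follows from a more detailed structural result, given in Section 2.1. Uniform bounds are the subject of Section 2.2. Both rely on the comparison principle in Section 2.3. All proofs are in the supplement.

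The exponents have a simple interpretation. A random block can be perturbed in a direction that subgraph densities register only at fourth order. A deterministic block can only be perturbed to one side, and this is registered at first order. Finally, moving mass between two symmetric blocks is registered only at second order.

### 2.1 Recovery of the block structure

For a partition $V=(V_1,\dots,V_q)$ of $[0,1]$, let $U_V$ be the graphon equal to $B_{ab}$ on $V_a\times V_b$.

**Theorem 2.2.** *Assume (B). For every graphon $W$ there is a partition $V$ with the following properties, where $\Delta=\Delta_{40q^2}(W,U)$ and $C=C(U)$.*

1. *We have $t(C_4,W-U_V)\le C\Delta$ and $\max_a\big||V_a|-\pi_a\big|\le C\Delta^{1/2}$.*
2. *If all entries of $B$ lie in $\{0,1\}$, then $\|W-U_V\|_{L^1}\le C\Delta$.*
3. *If ${\rm Aut}(U)$ is trivial, then $\max_a\big||V_a|-\pi_a\big|\le C\Delta$.*

*Moreover, every simple graph $H$ satisfies*
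$$|t(H,W)-t(H,U)|\le C(U,H)\,\Delta^{1/2}.\tag{2}$$
*If $0<B_{aa}<1$ for some $a$, then for each $m$ the bound (2) fails for $H=K_{m+1}$ when $\Delta^{1/2}$ is replaced by $\Delta_m(W,U)^{\beta}$ with $\beta>1/2$.*

**Remark 2.1.** If $W$ comes from a graph on $n$ vertices, the construction partitions the vertex set. The parts have sizes $(\pi_a+O(\Delta^{1/2}))n$. For all $S\subseteq V_a$ and $T\subseteq V_b$, the number of adjacent pairs in $S\times T$ is $B_{ab}|S||T|+O(\Delta^{1/4}n^2)$.

There is a statistical consequence. Suppose we observe $n$ independent $W$-random graphs, each on $m$ vertices. Let $\hat t(F)$ be the average injective homomorphism density of $F$ in the sample. Let $\widehat W$ minimize $\max_{|V(F)|\le m}|t(F,\cdot)-\hat t(F)|$ over all graphons, up to an error $1/n$.

**Corollary 2.1.** *Assume (B) and $m\ge40q^2$. If $W=U$, then $\delta_\square(\widehat W,U)=O_{\mathbb P}(n^{-\alpha/2})$. Under (B1), no estimator has error $o_{\mathbb P}(n^{-1/8})$ uniformly over a neighbourhood of $U$.*

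### 2.2 Bounds that are uniform in the model

The constant in Theorem 2.1 deteriorates when blocks become small or almost indistinguishable. The next result makes no assumption on block sizes or on separation.

**Theorem 2.3.** *Let $q\ge3$.*

1. *There are $m,N\le C_0q^3\log q$, with $C_0$ absolute, and a constant $C_q$ such that*
$$\delta_\square(W,U)\le C_q\,\Delta_m(W,U)^{1/N}\tag{3}$$
*for every graphon $U$ with at most $q$ blocks and every graphon $W$.*
2. *If (3) holds for some $m$ and $C_q$, even only for $W$ with at most $q$ blocks, then $N\ge k(k+1)$, where $k=\lfloor (q-1)/2\rfloor$.*

The quadratic lower bound arises because a cyclic group of order about $q^2/4$ can act transitively on the pairs between two sets of blocks. The example is modelled on worst-case signals in multi-reference alignment (Bandeira et al., 2020). Degree bounds for the related problem of exactly separating weighted graphs by invariant polynomials were recently given by Hordan et al. (2026).

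### 2.3 A comparison principle for rooted densities

Let $F$ be a simple graph with $r$ pairwise non-adjacent roots. Let $t_x(F,W)$ be its density with the roots held at $x\in[0,1]^r$. A *rooted polynomial* is a finite linear combination
$$P(x;W)=\sum_F c_F\,t_x(F,W).$$
Its *size* $|P|$ is the largest number of non-root vertices, and its *weight* is $\|P\|=\sum_F|c_F|$.

Under multiplication, sizes add and weights are submultiplicative. Integrating out a root increases the size by one. We may also insert factors $W(y,z)$ for distinct pairs $\{y,z\}$, provided that $y$ or $z$ is then integrated out. If $P$ has no roots and $|P|\le m$, then
$$|P(W)-P(U)|\le\|P\|\,\Delta_m(W,U).\tag{4}$$

**Lemma 2.1.** *Let $I$ and $D$ be rooted polynomials with the same $r$ roots, and let $m\ge r+2|I|+|D|$. Suppose that $\int I(x;U)^2dx\ge\kappa>0$, and that $D(x;U)\le\tau$ whenever $I(x;U)\ne0$, where $\tau\ge0$. If $\Delta_m(W,U)\le\kappa/(2\|I\|^2)$, then there is $x\in[0,1]^r$ with*
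$$D(x;W)\le\tau+2\kappa^{-1}\|I\|^2(\|D\|+\tau)\,\Delta_m(W,U).$$

We apply this with $D$ a sum of non-negative terms, each measuring one way in which $W$ can depart from the model. The polynomial $I$ identifies representatives of the blocks.

Non-negative combinations of rooted densities are a standard tool for exact forcing (Lovász and Szegedy, 2011). For univariate mixing distributions, Zhang and Volgushev (2025, Lemma 2.1) use a non-negative polynomial vanishing on a finite support to obtain bounds that are linear in the moment differences and valid for arbitrary competitors. Lemma 2.1 serves that purpose for graphons. Our construction of $I$ for Theorem 2.2 adapts the one in Grzesik et al. (2024). Theorem 2.3 needs a different construction, whose weight is controlled uniformly in $U$.

## 3 Conclusions and discussion

The stability of a block model under finitely many subgraph densities depends on two features only: whether some block is random and, if none is, whether the model has a symmetry. The optimal exponent is attained by graphs on $O(q^2)$ vertices, the same order as in the exact theorem of Grzesik et al. (2024).

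We have not determined the optimal uniform exponent. Theorem 2.3 places its reciprocal between the orders $q^2$ and $q^3\log q$. We have also not optimized the constant $40$ or tracked the dependence of $C_q$ on $q$.

## 4 Supplement

### 4.1 Auxiliary results

Let $W^{(j)}$ be the kernel of the $j$th operator power of $W$, and put
$$\rho(x,y)=\int\big(W^{(2)}(x,z)-W^{(2)}(y,z)\big)^2dz\in[0,1].$$
This is a rooted polynomial of size 3 and weight 4. Its square root is a pseudometric, a variant of the similarity distance in Lovász (2012). By the Cauchy–Schwarz inequality,
$$|W^{(3)}(x,z)-W^{(3)}(y,z)|\le\rho(x,y)^{1/2}.\tag{5}$$

Under (B), let $\rho_{ab}$ be the value of $\rho(\cdot,\cdot;U)$ on $A_a\times A_b$. Then $\rho_{ab}>0$ for $a\ne b$. Indeed, $\rho_{ab}=0$ means that $\sum_c\pi_cB_{dc}(B_{ac}-B_{bc})=0$ for all $d$. Subtracting the cases $d=a$ and $d=b$ shows that rows $a$ and $b$ coincide.

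For bounded functions $e_1,\dots,e_p$ on $[0,1]$, define
$$\Pi(e)=\int\Big[\Big(1-\sum_a e_a\Big)^2+\sum_a(e_a^2-e_a)^2\Big]dy.$$

**Lemma 4.1.** *Let $V_a$ be the set of $y$ for which the standard basis vector nearest to $(e_1(y),\dots,e_p(y))$ is the $a$th one, with ties resolved by the smallest index. Then $\sum_a\|e_a-1_{V_a}\|_{L^2}^2\le C_p\Pi(e)$.*

*Proof.* Fix $y$. Let $h$ be the integrand of $\Pi$, and let $\bar e\in\{0,1\}^p$ be a nearest point to $e=e(y)$. Since $|t^2-t|\ge{\rm dist}(t,\{0,1\})/2$, we have $|e-\bar e|\le2\sqrt h$. This suffices if $\bar e$ is a basis vector. Otherwise
$$1\le\Big|1-\sum_a\bar e_a\Big|\le(1+2\sqrt p)\sqrt h.$$
The distance from $e$ to any basis vector is then at most $2\sqrt h+\sqrt p\le C_p\sqrt h$. ∎

The next statement is a rooted form of the usual counting lemma.

**Lemma 4.2.** *If $P$ has at most two roots and $\varphi$ is 1-Lipschitz, then*
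$$\Big|\int\varphi(P(x;W))\,dx-\int\varphi(P(x;W'))\,dx\Big|\le C_P\,\delta_\square(W,W').$$

*Proof.* Write $\|P(\cdot;W)-P(\cdot;W')\|_{L^1}$ as the integral of the difference against a function $g(x)$ with $|g|\le1$. In each graph, replace $W$ by $W'$ one edge at a time. In the term belonging to an edge $uv$, fix all variables except $x_u$ and $x_v$. The graph is simple and $u,v$ are not both roots, so the other factors have the form $f(x_u)f'(x_v)$ with $|f|,|f'|\le1$. The term is therefore at most $4\|W-W'\|_\square$. Now optimize over rearrangements. ∎

**Proof of Lemma 2.1.** The integral $\int I^2(D-\tau)\,dx$ is non-positive at $U$. By (4), at $W$ it is at most $\|I\|^2(\|D\|+\tau)\Delta_m$. Also by (4), $\int I(x;W)^2dx\ge\kappa/2$. The average of $D(\cdot;W)-\tau$ with weight $I(\cdot;W)^2$ thus satisfies the asserted bound, and hence so does some value. ∎

### 4.2 Proofs of main results

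**Proof of Theorem 2.1.** Some rearrangement of $U$ is within $2\sum_a\big||V_a|-\pi_a\big|$ of $U_V$ in $L^1$. Part 1 therefore follows from Theorem 2.2 and (1), using $\Delta\le1$. For part 2, fix $m$ and let $\varepsilon\to0$.

*Case (B1).* On the probability space $[0,1]\times\{\pm1\}^2$, put
$$W_\varepsilon=U+\varepsilon\,U(1-U)\,L,\qquad L(\xi,\zeta)=\xi_1\zeta_2+\xi_2\zeta_1.$$
This is a graphon for $\varepsilon\le1/2$. The kernel $L$ has zero row means and non-zero eigenvalues $\pm1$. Hence $t(S,L)=0$ if $S$ has a leaf or is a triangle, which covers all graphs with one, two or three edges. Expanding $t(F,W_\varepsilon)$ in $\varepsilon$ gives $\Delta_m(W_\varepsilon,U)=O(\varepsilon^4)$.

The kernel $U(1-U)$ is non-zero, so it has an eigenfunction $f$, constant on blocks, with non-zero eigenvalue. Let $\mathcal E$ be spanned by the range of $U$ and the function $f(x)(\xi_1+\xi_2)$. Then $\dim\mathcal E={\rm rank}(U)+1$, and $W_\varepsilon$ maps $\mathcal E$ to itself with all singular values at least $c\varepsilon$. Unit vectors in $\mathcal E$ are uniformly bounded.

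For any rearrangement $U'$ of $U$, there is a unit vector $h\in\mathcal E$ with $U'h=0$. With $h'=W_\varepsilon h/\|W_\varepsilon h\|$,
$$c\varepsilon\le\langle h',(W_\varepsilon-U')h\rangle\le C\|W_\varepsilon-U'\|_\square.$$
Thus $\delta_\square(W_\varepsilon,U)\ge c'\varepsilon$.

*Case (B2).* Suppose an automorphism maps $a$ to $b\ne a$. Obtain $U_\varepsilon$ by moving mass $\varepsilon$ from block $b$ to block $a$. Each density is a polynomial in the block masses that is invariant under ${\rm Aut}(U)$. Its derivatives in the coordinates $a$ and $b$ therefore agree at $\pi$, and $\Delta_m(U_\varepsilon,U)=O(\varepsilon^2)$.

Choose a polynomial $g$ with $g(0)=1$ and a double zero at every non-zero $\rho_{cd}$, and set
$$E(x,y)=g(\rho(x,y)).\tag{6}$$
At $U_\varepsilon$, this is the indicator that $x,y$ lie in the same block, up to $O(\varepsilon^2)$. Hence $\int E(x,y)\,dy$ is the mass of the block of $x$, up to $O(\varepsilon^2)$. Lemma 4.2 with $\varphi(t)={\rm dist}(t,\{\pi_1,\dots,\pi_q\})$ gives $\delta_\square(U_\varepsilon,U)\ge c\varepsilon$.

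*Case (B3).* Lemma 4.2 gives $\Delta_m\le C\delta_\square$. The graphons $(1-\varepsilon)U+\varepsilon/2$ have positive cut distance from $U$, and this distance tends to zero. No exponent above one is therefore possible. ∎

**Proof of Corollary 2.1.** The estimates $\hat t(F)$ are unbiased averages of bounded variables. Hence $\Delta_m(\widehat W,U)=O_{\mathbb P}(n^{-1/2})$, and Theorem 2.1 applies.

For the lower bound, take $W_\varepsilon$ from case (B1). The probability of each graph on $m$ vertices is a linear combination of densities, so it changes by $O(\varepsilon^4)$. It stays zero if it is zero under $U$, because $W_\varepsilon=U$ wherever $U\in\{0,1\}$. The $\chi^2$ divergence per observation is thus $O(\varepsilon^8)$. Apply Le Cam's two-point argument with $\varepsilon=cn^{-1/8}$. ∎

### 4.3 Proof of Theorem 2.2

Call $x\in[0,1]^q$ *aligned* if there is $s\in{\rm Aut}(U)$ with $x_a\in A_{s(a)}$ for all $a$.

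**Lemma 4.3.** *Under (B), there is a rooted polynomial $I$ with $q$ roots and $|I|\le6q^2-q$ such that $I(\cdot;U)$ is the indicator of the aligned tuples.*

*Proof.* Let $c$ be the even element of $\{q+1,q+2\}$, and fix $j\in\{0,\dots,q-1\}^q$. For $a\in[q]$, introduce variables $y_{a,1},\dots,y_{a,c}$ and $y'_{a,1},\dots,y'_{a,j_a}$. Put $y_{a,0}=x_a$, and $y'_{a,t}=y_{a,t}$ for $j_a<t\le c$. Form the product of the following factors:

- $\rho(x_a,x_b)$, for $a<b$;
- $\int\prod_{t=1}^c\big(W(y_{a,t},z)-W(y_{b,t-1},z)\big)\,dz$, for $a\ne b$;
- $\int\prod_{t=1}^c\big(W(y'_{a,t},z)-W(y_{b,t},z)\big)\,dz$, for $a\ne b$;
- $W(y_{a,t},y_{b,t'})-v$, for each $a\le b$ and each value $v\neq B_{ab}$ occurring in $B$.

Each factor of the last kind uses a new pair of distinct variables with $t,t'\ge1$. This is possible because $\binom c2\ge\binom{q+1}2$. Integrate over all $y$ and $y'$ variables other than the roots, and call the result $I_j$. Its size is at most
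$$3\tbinom q2+2q(q-1)+qc+q(q-1)\le6q^2-q.$$

Evaluate at $U$ and suppose that the integrand is non-zero. The first factors force $x_a\in A_{s(a)}$ for a permutation $s$. The second force $y_{a,t}\in A_{s(a)}$, by induction on $t$. The third then force $y'_{a,t}\in A_{s(a)}$. For such a configuration, the factors of the first three kinds are positive and independent of $j$, since $c$ is even and the rows of $B$ are distinct. The factors of the last kind are all non-zero exactly when $s$ preserves $B$.

Thus $I_j(x;U)$ vanishes unless $s$ is a permutation preserving $B$. In that case it equals $\gamma(s)\prod_a\pi_{s(a)}^{j_a}$, with $\gamma(s)\ne0$ independent of $j$. A linear combination of the $I_j$ replaces the monomial by
$$\prod_a\ \prod_{v\in\{\pi_1,\dots,\pi_q\}\setminus\{\pi_a\}}(\pi_{s(a)}-v),$$
which is non-zero exactly when $s$ preserves $\pi$. By symmetry the resulting value is the same for all $s\in{\rm Aut}(U)$, and we normalize it to one. ∎

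**Proof of Theorem 2.2.** Constants depend only on $U$, and on $H$ in (2). We may assume that $\Delta$ is small. Define
$$e_a(y)=\prod_{b\ne a}\frac{\rho(y,x_b)}{\rho_{ab}}.$$
These rooted polynomials are non-negative and bounded, and have size $3(q-1)$. At $U$ and an aligned tuple, $e_a=1_{A_{s(a)}}$. Let $D$ be the sum of
$$D_1=\Pi(e),\qquad D_2=\sum_a\Big(\int e_a-\pi_a\Big)^2,\qquad D_3=t\Big(C_4,\,W-\sum_{a,b}B_{ab}\,e_a\otimes e_b\Big),$$
$$D_4=\sum_{a,b}\big(\langle e_a,We_b\rangle-\pi_a\pi_bB_{ab}\big)^2.$$
If all entries of $B$ lie in $\{0,1\}$, we also add
$$D_5=\sum_{a,b}\iint e_a(y)e_b(z)\,|W(y,z)-B_{ab}|\,dy\,dz.$$
This is a rooted polynomial because $|W-B_{ab}|$ is either $W$ or $1-W$. If ${\rm Aut}(U)$ is trivial, we also add $D_6=\sum_a\int(R_a-e_a)^2$, where
$$R_a(x_a)=\int I(x)\prod_{b\ne a}\frac{dx_b}{\pi_b}.$$
In this case $|R_a|\le6q^2$ and $R_a(\cdot;U)=1_{A_a}$.

Every $D_i$ is non-negative for all $W$ and vanishes at $U$ on aligned tuples. Also $|D|\le24q^2$, so $q+2|I|+|D|\le40q^2$. Lemma 2.1 with $\tau=0$ yields a tuple at which $D_i(x;W)\le C\Delta$ for all $i$. Fix this tuple. Lemma 4.1 provides a partition with
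$$\|e_a-1_{V_a}\|_{L^2}^2\le C\Delta.\tag{7}$$

*Part 1.* The bound on $|V_a|$ follows from (7) and $D_2$. By (7), the kernel $\sum B_{ab}e_a\otimes e_b$ is within $C\Delta^{1/2}$ of $U_V$ in $L^2$. Then (1) and $D_3$ give $\|W-U_V\|_{C_4}\le C\Delta^{1/4}$.

*Part 2.* By (7), the set $Z=\bigcup_a\{y\in V_a:e_a(y)<1/2\}$ has measure at most $C\Delta$. Since all $e_a$ are non-negative, $\|W-U_V\|_{L^1}\le2|Z|+4D_5\le C\Delta$.

*Part 3.* Let $h(t)=3t^2-2t^3$. On bounded sets, $|h(t)-i|\le C(t-i)^2$ for $i\in\{0,1\}$. Hence (7) and $D_6$ give
$$\int h(R_a(y;W))\,dy=|V_a|+O(\Delta).$$
The left side is a rootless polynomial of size at most $18q^2+1$, and it equals $\pi_a$ at $U$. Now apply (4).

*The bound (2).* By part 1, $|t(H,U_V)-t(H,U)|\le C\Delta^{1/2}$. Put $R=W-U_V$, so that $|R|\le1$. Expand $t(H,U_V+R)$, and split each term according to the parts that contain the vertices. It suffices to bound
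$$J=\int\prod_{uv\in S}R(x_u,x_v)\prod_v1_{V_{a(v)}}(x_v)\,dx$$
for non-empty edge sets $S$. There are three cases.

- If $S$ is a single edge, then $D_4$, (7) and part 1 give $|J|\le C\Delta^{1/2}$.
- If $S$ is a forest with at least two edges, integrate out two leaves on different edges. Cauchy–Schwarz gives $|J|\le\|R\|_{\rm op}^2\le C\Delta^{1/2}$.
- Otherwise, take a shortest cycle in $S$, of length $\ell\ge3$, and fix all variables outside it. The cycle has no chord, so the integral is the trace of a product of $\ell$ copies of $R$ and multiplication operators of norm at most one. Let $\lambda_i\in[-1,1]$ be the eigenvalues of $R$. Hölder's inequality for Schatten norms gives
$$|J|\le\sum_i|\lambda_i|^3\le\|R\|_{L^2}\|R\|_{C_4}^2\le C\Delta^{1/2}.$$

*Optimality of (2).* Let $r=m+1$, and let $n>2r^2$ be a prime with $n\equiv1\pmod4$. Let $\lambda$ be the inverse of $2(r-1)$ modulo $n$. On $\mathbb Z_n$, define
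$$L_n(\xi,\zeta)=\cos\Big(\frac{2\pi}{n}\big(\xi\zeta+\lambda\xi^2+\lambda\zeta^2\big)\Big).$$
Let $S$ be a graph with at least one edge and at most $r$ vertices. Expanding the cosines writes $t(S,L_n)$ as an average of normalized Gauss sums, indexed by signs $s_{uv}=\pm1$ on the edges. Twice the quadratic form in such a sum has off-diagonal entries $s_{uv}$ and diagonal entries $d_u/(r-1)$, where $d_u=\sum_vs_{uv}$. The sum has modulus $n^{-{\rm rank}/2}$.

The $2\times2$ principal minor on an edge $uv$ vanishes modulo $n$ only if $d_u=d_v=\pm(r-1)$. So the rank is at least two, unless $S$ is $K_r$ with all signs equal. In those two cases the form is $\pm(\sum_u\xi_u)^2/2$, and the two sums have the same real value $\pm n^{-1/2}$.

On $[0,1]\times\mathbb Z_n$, take
$$W=U+\min(B_{aa},1-B_{aa})\,1_{A_a\times A_a}L_n.$$
Expanding the densities gives $\Delta_m(W,U)=O(1/n)$ and $|t(K_r,W)-t(K_r,U)|\ge cn^{-1/2}$ for large $n$. ∎

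### 4.4 Proof of Theorem 2.3

We need three elementary lemmas.

**Lemma 4.4.** *Let $S\subset[0,1]$ have at most $s$ points, and let $\chi:S\to\{0,1\}$. Suppose that $|u-v|\ge\gamma$ whenever $\chi(u)\ne\chi(v)$, where $0<\gamma\le1$. Then $\chi$ is the restriction of a polynomial of degree less than $s$ whose coefficients have absolute sum at most $C_s\gamma^{-s}$.*

*Proof.* Use Newton's interpolation formula with the nodes in increasing order. A divided difference of order $j\ge1$ on consecutive nodes vanishes if $\chi$ is constant on them. Otherwise its extreme nodes are at least $\gamma$ apart. By induction it is at most $(2/\gamma)^j$ in absolute value. ∎

The next halving argument is familiar from population recovery (Wigderson and Yehudayoff, 2016).

**Lemma 4.5.** *Let $\mathcal Z$ be a set of at most $n$ words of equal length. Every real function on $\mathcal Z$ is a linear combination of products of at most $\log_2n$ indicators of the form $1\{z_i=v\}$.*

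*Proof.* Otherwise some non-zero $f$ is orthogonal to all such products. Start with the support of $f$. While more than one word remains, choose a position at which the remaining words do not all agree, and keep those with the least frequent letter present there. After at most $\log_2n$ steps, one word is left. The corresponding product is not orthogonal to $f$, a contradiction. ∎

**Lemma 4.6.** *For graphons $W$ and $W'$, we have $t(C_4,W-W')\le4\|W^{(3)}-W'^{(3)}\|_{L^1}$.*

*Proof.* Put $R=W-W'$ and $S=(W+W')/2$. As operators,
$${\rm tr}\big(R(W^3-W'^3)\big)=2\,{\rm tr}(S^2R^2)+{\rm tr}(SRSR)+\tfrac14{\rm tr}R^4\ge\tfrac14{\rm tr}R^4,$$
because $|{\rm tr}(SRSR)|\le{\rm tr}(S^2R^2)$. The left side is at most $\|W^{(3)}-W'^{(3)}\|_{L^1}$, since $|R|\le1$. ∎

**Proof of Theorem 2.3, part 1.** Constants $c,C$ depend only on $q$, and those implicit in $O(\cdot)$ are absolute. Fix $0<\eta<1/q$.

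*Step 1: clusters.* At $U$, the pseudometric $\rho^{1/2}$ takes at most $q^2$ values. Hence there is $r\in[\eta,3^{q^2}\eta]$ such that it takes no value in $(r,3r]$. Then $\rho^{1/2}\le r$ is an equivalence relation, whose classes we call clusters.

By Lemma 4.4, some polynomial $E(x,y)$ in $\rho(x,y)$ equals, at $U$, the indicator that $x$ and $y$ lie in the same cluster. It has size at most $3q^2$ and weight at most $C\eta^{-2q^2}$.

Let $Q_1,\dots,Q_p$ be the clusters of measure at least $\eta$, and let $w_a=|Q_a|$. Then $p\ge1$ and $\sum_aw_a\ge1-q\eta$. Choose $z_a$ in a largest block of $Q_a$.

*Step 2: identifying a tuple.* For $x\in[0,1]^p$, consider the rooted polynomials
$$E(x_a,x_b)\ \ (a<b),\qquad W^{(3)}(x_a,x_b)\ \ (a\le b),\qquad \mu_j(x_a)=\int\rho(x_a,y)^j\,dy\ \ (1\le j<2q).$$
For each of them, divide its set of values at $U$ into groups by cutting at all gaps of length at least $\gamma$. We take $\gamma=\eta$ for the first two kinds and $\gamma=\eta^{5q}$ for the third. Each group has diameter at most $q^2\gamma$.

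The indicator of each group agrees at $U$ with a rooted polynomial of size $O(q^2)$ and weight at most $C\eta^{-O(q^2)}$. For $E$ we use $E$ or $1-E$. For the others we use Lemma 4.4, noting that $W^{(3)}$ has size 2 and at most $q^2$ values, while $\mu_j$ has size at most $6q$ and at most $q$ values.

The *code* of $x$ is the list of groups in which these values fall at $U$. It depends only on the blocks containing $x_1,\dots,x_p$, so there are at most $q^q$ codes. Apply Lemma 4.5 to the indicator of the code of $z$. For given $q$ there are only finitely many possible sets of codes, up to renaming letters, so the coefficients are bounded by $C$. We obtain a rooted polynomial $I$ with
$$|I|=O(q^3\log q),\qquad\|I\|\le C\eta^{-O(q^3\log q)},$$
such that $I(x;U)$ is the indicator that $x$ and $z$ have the same code. By the choice of $z$, we have $\int I(x;U)^2dx\ge(\eta/q)^q$.

*Step 3: the defect at $U$.* Put $e_a=E(x_a,\cdot)$ and $\lambda_{ab}=U^{(3)}(z_a,z_b)$, and define
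$$D=\Pi(e)+\sum_a\Big(\int e_a-w_a\Big)^2+\Big\|W^{(3)}-\sum_{a,b}\lambda_{ab}\,e_a\otimes e_b\Big\|_{L^2}^2.$$
This has size $O(q^2)$ and weight at most $C\eta^{-O(q^2)}$. We claim that $D(x;U)\le C\eta$ if $x$ has the same code as $z$.

The values of $E$ show that the points $x_a$ lie in distinct clusters $Q'_a$, and $e_a=1_{Q'_a}$. The laws of $\rho(x_a,\cdot)$ and $\rho(z_a,\cdot)$ have at most $2q$ atoms in total, none in $(r^2,9r^2]$. By Lemma 4.4, the indicator of $[0,r^2]$ agrees on these atoms with a polynomial of degree less than $2q$ and coefficients at most $C\eta^{-4q}$. The corresponding moments of the two laws differ by at most $C\eta^{5q}$. Therefore $\big||Q'_a|-w_a\big|\le C\eta$.

In particular, the sets $Q'_a$ cover all but measure $C\eta$. By (5) and the equality of codes, $|U^{(3)}-\lambda_{ab}|\le C\eta$ on $Q'_a\times Q'_b$. This proves the claim.

*Step 4: transfer to $W$.* By Lemma 2.1, there are $m,N_0=O(q^3\log q)$ such that $\Delta_m(W,U)\le c\eta^{N_0}$ implies $D(x;W)\le C\eta$ for some $x$. Lemma 4.1 then gives a partition $V_1,\dots,V_p$ with $\|e_a-1_{V_a}\|_{L^2}\le C\eta^{1/2}$. Consequently
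$$\big||V_a|-w_a\big|\le C\eta^{1/2},\qquad\Big\|W^{(3)}-\sum_{a,b}\lambda_{ab}1_{V_a\times V_b}\Big\|_{L^2}\le C\eta^{1/2}.$$
By (5), also $\|U^{(3)}-\sum_{a,b}\lambda_{ab}1_{Q_a\times Q_b}\|_{L^1}\le C\eta$.

Rearrange $U$ so that each $Q_a$ overlaps $V_a$ as much as possible, and call the result $U'$. Then $\|W^{(3)}-U'^{(3)}\|_{L^1}\le C\eta^{1/2}$. Lemma 4.6 and (1) yield $\delta_\square(W,U)\le C\eta^{1/8}$.

Take $\eta=(\Delta_m/c)^{1/N_0}$, or let $\eta\to0$ if $\Delta_m=0$. If this choice is not below $1/q$, then (3) is trivial. This proves (3) with $N=8N_0$. ∎

**Proof of Theorem 2.3, part 2.** Let $n=k(k+1)$. Take $2k+1$ blocks of equal mass, indexed by the disjoint union of $\mathbb Z_k$ and $\mathbb Z_{k+1}$. Let $U_{\varepsilon,\theta}$ equal 1 within each block and 0 between distinct blocks on the same side. Between $i\in\mathbb Z_k$ and $j\in\mathbb Z_{k+1}$, let it equal
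$$\frac12+\varepsilon\cos\Big(2\pi\Big(\frac ik+\frac j{k+1}\Big)+\theta\Big).$$

Since $k$ and $k+1$ are coprime, replacing $\theta$ by $\theta+2\pi/n$ only permutes the blocks. Each density is a polynomial in $\omega=\varepsilon e^{\sqrt{-1}\,\theta}$ and $\bar\omega$. By this invariance it contains only monomials $\omega^a\bar\omega^b$ with $n\mid a-b$. Monomials of degree below $n$ therefore do not depend on $\theta$, and for every $m$,
$$\Delta_m(U_{\varepsilon,0},U_{\varepsilon,\pi/n})=O(\varepsilon^n).$$

The model $U_{0,0}$ satisfies (B). Construct $E$ for this model as in (6), and put
$$P(x,x')=(2k+1)^2\iint E(x,y)\,W(y,y')\,E(x',y')\,dy\,dy'.$$
Then $P(x,x';U_{\varepsilon,\theta})=U_{\varepsilon,\theta}(x,x')+O(\varepsilon^2)$.

For small $\varepsilon$, the value $1/2+\varepsilon$ is taken by $U_{\varepsilon,0}$ on a set of fixed positive measure. It lies at distance $\varepsilon(1-\cos(\pi/n))$ from the set of values of $U_{\varepsilon,\pi/n}$. Apply Lemma 4.2 with $\varphi$ equal to the distance from that set. This gives $\delta_\square(U_{\varepsilon,0},U_{\varepsilon,\pi/n})\ge c\varepsilon$. Letting $\varepsilon\to0$ in (3) shows that $N\ge n$. ∎
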